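\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sm}{\smallsetminus}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}
\title{\Large\bfseries Point-pushing actions via a punctured cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a connected manifold of dimension at least $3$ with non-empty boundary. Palmer and Tillmann determined, up to homotopy, how the braid group of $M$ acts on the complement of a finite subset. We give a short proof of their formulas. It treats all braids at once and needs no model for the point-pushing diffeomorphism: the formulas come from applying the Hurewicz theorem to a cylinder with finitely many points removed. We also give a short proof of their description of the kernel of the point-pushing map.
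\end{abstract}

\section{Introduction}

Let $M$ be a smooth, connected manifold of dimension $d\geq 3$, with a basepoint $*\in\partial M$, and let $z=\{z_1,\ldots,z_k\}$ be a point of the unordered configuration space $C_k(\mathring M)$ of its interior. The complements of configurations form a fibre bundle over $C_k(\mathring M)$. Its monodromy assigns to each braid $\gamma\in\pi_1(C_k(\mathring M),z)$ a based homotopy class of \emph{point-pushing maps}
\[
\pi_\gamma\colon M\sm z\longrightarrow M\sm z .
\]
For surfaces, point-pushing is familiar from the Birman exact sequence \cite{BirmanMCG}, and for $3$-manifolds its kernel was studied by Banks \cite{Banks}. The main result of Palmer and Tillmann \cite{PT} is a formula for $\pi_\gamma$ in every dimension $d\geq3$, in terms of the splitting
\[
M\sm z\simeq M\vee W_k,\qquad W_k=\textstyle\bigvee^k S^{d-1}.
\]
Roughly, each sphere is carried along its strand, and a $(d-1)$-cell of $M$ acquires a tethered sphere each time that a strand crosses it.

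The proof in \cite{PT}, which is the only one that we know of, starts from an explicit diffeomorphism supported in tubular neighbourhoods of embedded loops. It deals separately with permutations, with loops when $M$ has handle dimension at most $d-2$, and with loops in general. In the last case the formula is read off from a picture of the image of a cell \cite[Figure 6.2]{PT}.

We avoid looking at this image. If $\phi_t$ is \emph{any} ambient isotopy extending the braid, then $\phi_1\phi_t^{-1}$ is a homotopy in $M$ from the point-pushing map to the identity, and it sends a point into $z$ exactly when a strand passes through that point. On a $(d-1)$-cell, it is therefore a map from a cylinder that hits $z$ once for each crossing. Remove these finitely many points from the cylinder. In what remains, the bottom face is homotopic to the top face with one sphere added for each puncture, and the image of this homotopy proves the formula. The argument is the same for all braids, in all handle dimensions, and whether or not $M$ is orientable.

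The formulas, and the description of the kernel, are due to Palmer and Tillmann; our contribution is the proof. Its ingredients are classical. Lemma \ref{l:cylinder} is a form of the homotopy addition theorem, used as one does in obstruction theory to express a difference cochain as a count of intersections. The family $\phi_1\phi_t^{-1}$ is the usual device for comparing extensions of an isotopy; see for example \cite[\S2]{Banks}. Related ``tubing'' formulas describe barbell diffeomorphisms of $4$-manifolds \cite[\S5]{BG}, \cite[\S2]{KNT}. Our treatment of the kernel uses Gottlieb's idea \cite{Gottlieb} of evaluating a loop of self-maps at a point.

\paragraph{Outline and results.}
Section \ref{s:prelim} recalls the point-pushing action and proves the lemma on the punctured cylinder. Section \ref{s:formulas} states the formula for an arbitrary braid (Theorem \ref{t:main}) and specialises it to Propositions 5.1, 6.2 and 6.3 of \cite{PT}. The proof is in Section \ref{s:proof}. Sections \ref{s:kernel} and \ref{s:mapping} recover the results of \cite{PT} on kernels and on the action on mapping spaces. No result of \cite{PT} is used. The main proof needs only isotopy extension, transversality and the Hurewicz theorem.

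\section{Point-pushing actions and meridians}\label{s:prelim}

We write $I=[0,1]$. Paths are composed from left to right, $\bar\lambda$ is the reverse of $\lambda$, and homotopies of paths fix the endpoints. A path $\lambda$ from $y$ to $y'$ takes $\beta\in\pi_{d-1}(X,y')$ to $\lambda\cdot\beta\in\pi_{d-1}(X,y)$. Boundaries are oriented with the outward normal first.

\begin{defn}[\emph{Point-pushing}]
Represent a braid $\gamma$ by smooth \emph{strands} $\gamma_1,\ldots,\gamma_k\colon I\to\mathring M$, taking distinct values at each time, with $\gamma_i(0)=z_i$ and $\gamma_i(1)=z_{\sigma(i)}$ for a permutation $\sigma$. By isotopy extension \cite[Chapter 8]{Hirsch}, there is a smooth family of diffeomorphisms $\phi_t$ of $M$, fixing $\partial M$ pointwise, with $\phi_0=\id$ and $\phi_t(z_i)=\gamma_i(t)$. As $\phi_t$ maps $M\sm z$ to $M\sm\gamma(t)$, it lifts $\gamma$ to the bundle of complements. The monodromy is thus represented by $\pi_\gamma=\phi_1|_{M\sm z}$.
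\end{defn}

\begin{defn}[\emph{Meridians}]
Let $w$ be a finite subset of the interior of a $d$-manifold $N$. Since $d\geq3$, paths and homotopies of paths can be pushed off $w$, so a path in $N$ with endpoints outside $w$ determines a homotopy class of paths in $N\sm w$.

Let $\lambda$ be a path in $N$ from $y\notin w$ to $q\in w$, and let $o$ be an orientation of $T_qN$. Take a small coordinate ball $b$ around $q$, oriented by $o$, and prolong $\lambda$ inside $b$ to a path $\lambda'$ ending on $\partial b$. The associated \emph{meridian} is
\[
\mu(\lambda,o)=\lambda'\cdot[\partial b]\in\pi_{d-1}(N\sm w,y).
\]
As $b\sm\{q\}$ is simply connected, it depends only on $o$ and the homotopy class of $\lambda$. Directly from the definition,
\begin{equation}\label{eq:meridian}
\mu(\kappa\lambda,\pm o)=\pm\,\kappa\cdot\mu(\lambda,o)
\qquad\text{and}\qquad
G_*\mu(\lambda,o)=\mu(G\circ\lambda,dG(o)),
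\end{equation}
where $\kappa$ is a path from a point outside $w$ to $y$, and $G\colon (N,w)\to (N',w')$ is a continuous map with $G^{-1}(w')=w$ that is a local diffeomorphism at $q$.
\end{defn}

\begin{defn}[\emph{Inserting spheres}]
Let $D$ be the oriented disc $D^{d-1}$, let $x$ be an interior point and let $g\colon D\to X$ be a map. To \emph{insert} $\beta\in\pi_{d-1}(X,g(x))$ at $x$ is to replace $g$ by
\[
D\longrightarrow D\vee_x S^{d-1}\xrightarrow{\ g\vee\beta\ }X,
\]
where the first map collapses the boundary of a small disc around $x$, and the sphere is oriented as that disc. The result is well defined up to homotopy relative to $\partial D$, and the operation commutes with postcomposition. Several classes inserted at the same point are added.
\end{defn}

Give $D\times I$ the orientation $\omega$ consisting of $-\partial_t$ followed by the orientation of $D$. For an interior point $q=(x,t)$, let $\ell_q$ be the vertical path from $(x,1)$ down to $q$.

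\begin{lem}[\emph{The punctured cylinder}]\label{l:cylinder}
Let $w$ be a finite subset of the interior of $D\times I$ and put $Q=(D\times I)\sm w$. Modify the inclusion $\partial(D\times I)\to Q$ on the top face $D\times\{1\}=D$ by inserting $\mu(\ell_q,\omega)$ at $x$, for each $q=(x,t)\in w$. The resulting map extends to a map $R\colon D\times I\to Q$.
\end{lem}

\begin{proof}
In $H_{d-1}(Q)$, the class of $\partial(D\times I)$ is the sum of the classes of small spheres around the points of $w$. The top face occurs in $\partial(D\times I)$ with sign $-1$, so the insertions subtract exactly this sum. The modified map is therefore null-homologous. Since $Q$ is homotopy equivalent to a wedge of spheres of dimension $d-1\geq2$, the Hurewicz map $\pi_{d-1}(Q)\to H_{d-1}(Q)$ is an isomorphism \cite[Theorem 4.32]{Hatcher}. Hence the modified map is null-homotopic.
\end{proof}

\section{Formulas for point-pushing actions}\label{s:formulas}

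We use the splitting of \cite[Construction 4.2]{PT}.

\begin{construction}
Write $M=M'\cup B$ as the boundary connected sum of a copy $M'$ of $M$ and a ball $B$ containing $z$ in its interior, with $*$ in the disc $M'\cap B$. Fix an orientation $o_B$ of $B$ and paths $a_i$ in $B$ from $*$ to $z_i$, and set
\[
m_i=\mu(a_i,o_B)\in\pi_{d-1}(M\sm z,*).
\]
These meridians give an equivalence $W_k\simeq B\sm z$. As $M'\cap B$ is a disc, together with the inclusion of $M'$ they give a based equivalence $M\vee W_k\simeq M\sm z$.

For a braid $\gamma$, put $\alpha_i=a_i\gamma_i\bar a_{\sigma(i)}\in\pi_1(M,*)$. Let $\sgn(\alpha_i)$ be $+1$ if $\alpha_i$ preserves orientation and $-1$ otherwise. The diagonals in $\mathring M^k$ have codimension $d\geq3$, so $\gamma\mapsto(\alpha_1,\ldots,\alpha_k;\sigma)$ identifies the braid group with $\pi_1(M)^k\rtimes\Sigma_k$; compare \cite[Theorem 1]{BirmanBraid}.
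\end{construction}

\begin{defn}[\emph{Crossings}]\label{d:crossing}
Fix a based homotopy equivalence $f\colon K\to M'$, smooth on each open cell, where $K$ is a CW-complex of dimension at most $d-1$ based at a vertex. For example, as in \cite{PT}, take an embedded complex built from the cores of a handle decomposition without $d$-handles, joined to $*$ by an extra edge if necessary. Orient the $(d-1)$-cells.

A braid is \emph{in general position} if its strands miss $f(K^{(d-2)})$ and are transverse to $f$ on each open $(d-1)$-cell. By transversality, this holds after a small perturbation. A \emph{crossing} is then a triple $c=(x,t,i)$ with $f(x)=\gamma_i(t)$. By compactness, each cell contains finitely many. To a crossing we associate:
\begin{itemize}
\item the path $\lambda_c=\gamma_i|_{[t,1]}\,\bar a_{\sigma(i)}$ from $f(x)$ to $*$;
\item the orientation $o_c$ of $T_{f(x)}M$ given by $\dot\gamma_i(t)$ followed by the orientation of the cell;
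\item the sign $\epsilon_c=\pm1$ such that transport along $\lambda_c$ takes $o_c$ to $\epsilon_c\,o_B$.
\end{itemize}
\end{defn}

\begin{thm}[Palmer--Tillmann]\label{t:main}
Let $\gamma=(\alpha_1,\ldots,\alpha_k;\sigma)$ be a braid in general position.
\begin{itemize}
\item[\textup{(a)}] For each $i$, we have $(\pi_\gamma)_*(m_i)=\sgn(\alpha_i)\,\alpha_i\cdot m_{\sigma(i)}$.
\item[\textup{(b)}] The map $\pi_\gamma\circ f\colon K\to M\sm z$ is based homotopic to the map obtained from $f$ by inserting $\epsilon_c\,\lambda_c\cdot m_{\sigma(i)}$ at $x$, for each crossing $c=(x,t,i)$.
\end{itemize}
\end{thm}

The paths $\alpha_i$ and $\lambda_c$ may be homotoped into $M'$, so both formulas can be read in $M\vee W_k$. They give the restrictions of $\pi_\gamma$ to all of the wedge summands, and so determine it up to based homotopy.

\begin{rmk}[\emph{Symmetric and loop generators}]
In \cite{PT} the theorem is stated for the following generators of the braid group.

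For $\gamma=(1,\ldots,1;\sigma)$, choose the strands in the interior of $B$. There are no crossings, so $\pi_\gamma$ is the identity on $M$ and permutes the spheres by $\sigma$. This is \cite[Proposition 5.1]{PT}.

For $\gamma=(\alpha,1,\ldots,1;\id)$, keep all strands but the first constant. Then $\pi_\gamma=\bar\pi_\alpha\vee\id_{W_{k-1}}$ for a self-map $\bar\pi_\alpha$ of $M\vee S^{d-1}$. On the sphere it is $\sgn(\alpha)\,\alpha\cdot m_1$, which is written $((\alpha\circ\mathrm{coll})\vee\sgn(\alpha))\circ\mathrm{pinch}$ in \cite{PT}. On $M\simeq K$ it is the inclusion with a sphere of degree $\epsilon_c$ attached at each crossing, tethered along the rest of $\alpha$. This is the map $\overline{\pitchfork}_\alpha$ of \cite[Definition 6.6]{PT}. Here $\alpha$ is represented by the moving strand, closed up in $B$, and the signs are normalised as in the proof given there: a strand entering a ball around $z_1$ crosses its boundary negatively. We obtain \cite[Proposition 6.3]{PT}.

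The matrix form of that proposition follows by projecting to the two summands. Collapsing the sphere turns $\overline{\pitchfork}_\alpha$ into $\id_M$. Collapsing $M$ turns it into a map whose degree on a $(d-1)$-cell $\tau$ is the intersection number $\sum_c\epsilon_c$ of $\tau$ with $\alpha$. Finally, if the handle dimension is at most $d-2$, we may choose $K$ without $(d-1)$-cells. Then $\bar\pi_\alpha$ restricts to the inclusion on $M$, which is \cite[Proposition 6.2]{PT}.
\end{rmk}

\section{Proof of the formulas}\label{s:proof}

Define $h\colon M\times I\to M$ by $h(y,t)=h_t(y)=\phi_1\phi_t^{-1}(y)$. This is a based homotopy from $h_0=\phi_1$ to $h_1=\id$, and
\begin{equation}\label{eq:h}
h_t(\gamma_i(t))=z_{\sigma(i)},\qquad h_t^{-1}(z)=\{\gamma_1(t),\ldots,\gamma_k(t)\}.
\end{equation}

\begin{lem}\label{l:h}
Fix $i$ and $t$.
\begin{itemize}
\item[\textup{(i)}] On orientations of $T_{\gamma_i(t)}M$, the derivative $dh_t$ acts as transport along $\gamma_i|_{[t,1]}$.
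\item[\textup{(ii)}] If $\ell$ is a path in $M\times I$ from a point of $M\times\{1\}$ to $(\gamma_i(t),t)$, with projection $\lambda$ to $M$, then $h\circ\ell\simeq\lambda\,\gamma_i|_{[t,1]}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The isomorphisms $dh_s\colon T_{\gamma_i(s)}M\to T_{z_{\sigma(i)}}M$ depend continuously on $s$, and $dh_1=\id$.

(ii) Prolong $\ell$ by the path $s\mapsto(\gamma_i(s),s)$ for $s\in[t,1]$, on which $h$ is constant. The prolonged path has both ends in $M\times\{1\}$, so it is homotopic to its projection into $M\times\{1\}$, where $h$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(a) Apply Lemma \ref{l:h} with $t=0$ and with $\ell$ the path that runs down $\{*\}\times I$ and then along $a_i\times\{0\}$. This gives $d\phi_1(o_B)=\sgn(\alpha_i)\,o_B$ at $z_i$, and $\phi_1\circ a_i\simeq a_i\gamma_i\simeq\alpha_i a_{\sigma(i)}$. Now use \eqref{eq:meridian}.

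(b) On $K^{(d-2)}$, the based homotopy $h_t\circ f$ avoids $z$, by \eqref{eq:h} and general position. It suffices to extend it over each $(d-1)$-cell to a homotopy in $M\sm z$ between the two maps in the statement.

Let $\Phi\colon D\to M$ be the characteristic map of such a cell followed by $f$, and define
\[
G\colon D\times I\longrightarrow M,\qquad G(x,t)=h_t(\Phi(x)).
\]
By \eqref{eq:h}, the set $w=G^{-1}(z)$ consists of one interior point $q=(x,t)$ for each crossing $c=(x,t,i)$ in this cell. Differentiating the first equation of \eqref{eq:h} with respect to $t$ shows that, at $q$,
\[
dG(-\partial_t)=dh_t(\dot\gamma_i(t)),
\qquad\text{while}\qquad
dG(\xi)=dh_t(d\Phi(\xi))\quad\text{for }\xi\in T_xD.
\]
So $G$ is a local diffeomorphism at $q$, by transversality, and $dG(\omega)=dh_t(o_c)$. This orientation is $\epsilon_c\,o_B$ by Lemma \ref{l:h}(i). Lemma \ref{l:h}(ii), applied to the vertical path over $\Phi(x)$, gives $G\circ\ell_q\simeq\gamma_i|_{[t,1]}\simeq\lambda_c\,a_{\sigma(i)}$. Hence, by \eqref{eq:meridian},
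\[
G_*\mu(\ell_q,\omega)=\epsilon_c\,\lambda_c\cdot m_{\sigma(i)}.
\]
Take $R\colon D\times I\to(D\times I)\sm w$ from Lemma \ref{l:cylinder}. Then $G\circ R$ is a homotopy in $M\sm z$. It agrees with $h_t\circ\Phi$ on $\partial D$, it starts at $\pi_\gamma\circ\Phi$, and it ends at $\Phi$ with the classes $\epsilon_c\,\lambda_c\cdot m_{\sigma(i)}$ inserted. This is the required extension.
\end{proof}

\begin{rmk}
The proof of (b) applies to any map $f\colon K\to M\sm z$ from a complex of dimension at most $d-1$ that is in general position with respect to $\gamma$. This gives a check on the signs. Let $f$ be a small tethered sphere representing $m_1$, and let $\gamma=(\alpha,1,\ldots,1;\id)$. The first strand leaves the sphere once and enters it once, so (b) yields $m_1+\sgn(\alpha)\,\alpha\cdot m_1-m_1$, in agreement with (a).
\end{rmk}

\section{The kernel of the point-pushing map}\label{s:kernel}

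\begin{coro}
A non-trivial braid acts non-trivially on $\pi_{d-1}(M\sm z,*)$.
\end{coro}

\begin{proof}
The universal cover of $M\vee W_k$ is that of $M$ with one sphere attached for each pair $(\alpha,i)\in\pi_1(M)\times\{1,\ldots,k\}$. Its homology shows that the classes $\alpha\cdot m_i$ are linearly independent. By Theorem \ref{t:main}(a), a braid fixing every $m_i$ therefore has $\sigma=\id$ and $\alpha_i=1$ for all $i$.
\end{proof}

For the rest of this section we allow $\partial M$ to be empty, and we identify the braid group with $\pi_1(M)^k\rtimes\Sigma_k$ using any ball $B$ containing $z$. For $\Cat\in\{\mathrm{Diff},\mathrm{Homeo},\mathrm{hAut}\}$, let $\Cat(M,z)$ be the space of diffeomorphisms, homeomorphisms or homotopy automorphisms of $M$ that permute $z$. Define
\[
p_k\colon\pi_1(C_k(\mathring M),z)\longrightarrow\pi_0(\Cat(M,z)),\qquad\gamma\longmapsto[\phi_1].
\]

\begin{prop}[{\cite[Proposition 8.2]{PT}}]
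The kernel of $p_k$ is the diagonal copy $\Delta(\ker p_1)\subseteq\pi_1(M)^k$ of $\ker p_1$. If $\partial M\neq\varnothing$ and all automorphisms are required to fix it pointwise, then $p_k$ is injective.
\end{prop}

\begin{proof}
A braid in the kernel has $\sigma=\id$, so it lies in $\pi_1(M^k)$. Consider
\[
\ev_k\colon\Cat(M)\longrightarrow M^k,\qquad g\longmapsto(g(z_1),\ldots,g(z_k)).
\]
For $\mathrm{hAut}$ this is a fibration, since $z\subset M$ is a cofibration. For $\mathrm{Diff}$ and $\mathrm{Homeo}$ it is a fibre bundle over the ordered configuration space of $\mathring M$, with local trivialisations given by diffeomorphisms moving the points within small disjoint balls. That space has the same fundamental group as $M^k$. In each case the fibre is a union of path-components of $\Cat(M,z)$, and $\phi_t$ is a lift of $\gamma$ starting at the identity. By the long exact sequence, $\ker p_k$ is thus the image of $\ev_k$ on $\pi_1$.

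Sliding all of the evaluation points to $z_1$ inside $B$ is a homotopy from $\ev_k$ to $\Delta\circ\ev_1$, which proves the first claim. The same fibrations exist for automorphisms fixing $\partial M$ pointwise. In that case, sliding the evaluation points to a boundary point is a null-homotopy of $\ev_k$, which proves the second claim.
\end{proof}

\section{Actions on mapping spaces}\label{s:mapping}

Suppose again that $*\in\partial M$, and let $X$ be a based space. The splitting of $M\sm z$ induces
\[
\Map_*(M\sm z,X)\simeq\Map_*(M,X)\times(\Omega^{d-1}X)^k .
\]
Loops in $X$ act on $\Omega^{d-1}X$ up to homotopy, and we let $-1$ act on the right by a reflection of the sphere.

\begin{coro}[{\cite[Corollary 9.2 and Remark 9.3]{PT}}]
Up to homotopy, precomposition with $\pi_\gamma$ sends $(u,g_1,\ldots,g_k)$ to $(u',g'_1,\ldots,g'_k)$, where
\[
g'_i=u_*(\alpha_i)\cdot g_{\sigma(i)}\cdot\sgn(\alpha_i)
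\]
and $u'$ is the map $M\simeq K\to M\vee W_k$ of Theorem \ref{t:main}\textup{(b)} followed by $(u,g_1,\ldots,g_k)$. If $M$ is simply connected, or has handle dimension at most $d-2$, then $u'=u$.
\end{coro}

\begin{proof}
Apply $\Map_*(-,X)$ to Theorem \ref{t:main}. In the two special cases we can arrange that there are no crossings: in the first by choosing the braid in the interior of $B$, and in the second by choosing $K$ without $(d-1)$-cells.
\end{proof}

\begin{thebibliography}{KNT26}
\small
\bibitem[Ban17]{Banks} J.~E.~Banks, \emph{Point-pushing in $3$-manifolds}, arXiv:1310.7884.
\bibitem[Bir69a]{BirmanBraid} J.~S.~Birman, \emph{On braid groups}, Comm. Pure Appl. Math. 22 (1969), 41--72.
\bibitem[Bir69b]{BirmanMCG} J.~S.~Birman, \emph{Mapping class groups and their relationship to braid groups}, Comm. Pure Appl. Math. 22 (1969), 213--238.
\bibitem[BG19]{BG} R.~Budney and D.~Gabai, \emph{Knotted $3$-balls in $S^4$}, arXiv:1912.09029.
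\bibitem[Got65]{Gottlieb} D.~H.~Gottlieb, \emph{A certain subgroup of the fundamental group}, Amer. J. Math. 87 (1965), 840--856.
\bibitem[Hat02]{Hatcher} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.
\bibitem[Hir76]{Hirsch} M.~W.~Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics 33, Springer, 1976.
\bibitem[KNT26]{KNT} S.~Kim, G.~Nahm and A.~Tatsuoka, \emph{Knotting and linking in $4$ and $5$ dimensions from barbell diffeomorphisms}, arXiv:2603.20130.
\bibitem[PT22]{PT} M.~Palmer and U.~Tillmann, \emph{Point-pushing actions for manifolds with boundary}, Groups Geom. Dyn. 16 (2022), 1179--1224. Numbering refers to arXiv:2007.11613, version of January 2022.
\end{thebibliography}

\end{document}
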